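\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\ensuremath{\mathrm{G}\mathcal{L}}}
\newcommand{\Lmu}{\ensuremath{\mathcal{L}_\mu}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\MBV}{\mathrm{MBV}}
\newcommand{\At}{\mathsf{at}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\any}[1]{#1{:=}{*}}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{- Case} #1:}

\title{First-Order Fixpoints as Games: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A direct proof is given of the theorem of Abou El Wafa and Platzer that first-order game logic \GL{} and the first-order modal $\mu$-calculus \Lmu{} are equiexpressive and equivalent.
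The translations in both directions preserve semantics and provability, and both roundtrips are provable.
The proof rests on one induction, valid in either calculus, which shows that a loop steered by a program counter computes a least prefixed point in the Lindenbaum algebra.
No propositional reduction or intermediate logic is needed.
One translation serves all structures, including those with a single element.
\end{abstract}

\section{Introduction}

Game logic \cite{Parikh} describes recursion by loops, whereas the modal $\mu$-calculus \cite{Kozen} describes it by named fixpoints.
Every loop is a fixpoint, but at the propositional level the converse fails \cite{BGL}.
The main theorem of Abou El Wafa and Platzer \cite[Section~5]{AP25} says that this gap closes at the first-order level, both in what the logics express and in what their calculi prove.

Their proof abstracts both logics to propositional ones.
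It then imports an equivalence between the $\mu$-calculus and a third logic, right-linear game logic \cite{AP24}, and removes the recursion of that logic with flags.
Flags need two distinct values.
One-element structures therefore receive a second translation, with its own induction over derivations and its own roundtrip proofs.
A deduction theorem joins the two halves.

This article proves the same theorem by showing that \emph{the formulas of game logic, ordered by provable implication, already contain all the least fixpoints that the $\mu$-calculus can name}.
Every $\mu$-formula then has a value among the game formulas.
Derivations transfer because these values obey the fixpoint rules by definition.
Roundtrips are provable because least fixpoints are unique.

\subsubsection*{Contributions}
Steering loops by a control variable is an established idea, used for these logics in \cite{AP22}.
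What is new is the verification, which makes two simplifications.
First, a single lemma (Lemma~\ref{lem:main}) computes the translated game for an \emph{arbitrary} goal and in both calculi at once.
It assumes nothing about the current contents of the counter.
Second, the guard of a loop is made weaker than the condition set by a jump to it.
The same game is then correct on one-element structures, at the price of three lines in that lemma.
The proof uses no result of \cite{AP22,AP24,AP25}.
The further results of \cite{AP25} on differential equations are not treated here.

\subsubsection*{Outline}
Section~\ref{sec:logics} recalls the logics, and Section~\ref{sec:calculi} their calculi.
Section~\ref{sec:core} contains the translation and the main lemma.
The equivalence (Theorem~\ref{thm:main}) follows in Section~\ref{sec:equiv}, and Section~\ref{sec:related} discusses related work.
Appendix~\ref{app:subst} checks the quantifier axiom, whose substitution operation is defined differently in the two logics.

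\section{First-Order Game Logic and $\mu$-Calculus}\label{sec:logics}

The definitions are those of \cite{AP25}.

\subsection{Syntax and Semantics}

Fix a first-order signature with equality and with \emph{action symbols} $\mathfrak a$.
Fix also infinitely many individual variables $x$ and fixpoint variables $X$.
An \emph{atomic game} $a$ has the form $\bar x\xleftarrow{\mathfrak a}\bar\theta$.
It reads the terms $\bar\theta$ and writes the variables $\BV(a)=\bar x$.
With $p$ ranging over atomic formulas, the two logics are
\begin{align*}
\GL:\quad & \varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia\alpha\varphi
\qquad \alpha ::= a\mid {?\varphi}\mid\alpha\cup\alpha\mid\alpha;\alpha\mid\alpha^{d}\mid\alpha^*\\
\Lmu:\quad & \varphi ::= X\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia a\varphi\mid\mu X.\varphi .
\end{align*}
In $\mu X.\varphi$, every free occurrence of $X$ in $\varphi$ must be \emph{positive}, that is, under an even number of negations.
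A formula is \emph{closed} if it has no free fixpoint variable.
As a logic, \Lmu{} consists of the closed formulas.

A structure has a nonempty domain and interprets the first-order symbols as usual.
For each action symbol, it maps every tuple of arguments to an upward closed family of sets of result tuples.
A state $\omega$ assigns values to the individual variables, and formulas denote sets of states.
For such a set $S$, put $\omega\in\dia aS$ if the family at the value of $\bar\theta$ in $\omega$ has a member $U$ with $\omega[\bar x\mapsto\bar v]\in S$ for all $\bar v\in U$.
The operator $\mu X$ denotes the least fixpoint.
Composite games are interpreted by
\begin{equation}\label{eq:games}
\begin{gathered}
\dia{?c}b=c\wedge b\qquad
\dia{\alpha\cup\beta}b=\dia\alpha b\vee\dia\beta b\qquad
\dia{\alpha;\beta}b=\dia\alpha\dia\beta b\\
\dia{\alpha^d}b=\neg\dia\alpha\neg b\qquad
\dia{\alpha^*}b=\mu w.\,(b\vee\dia\alpha w).
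\end{gathered}
\end{equation}
Here $\mu w.f(w)$ is the \emph{least prefixed point} of $f$, the least $w$ with $f(w)\le w$.
For monotone $f$ it is a fixpoint.
The game $\alpha\cap\beta$ is $(\alpha^d\cup\beta^d)^d$, so $\dia{\alpha\cap\beta}b=\dia\alpha b\wedge\dia\beta b$.

Every signature contains the action $\any x$, which picks an arbitrary value for $x$.
The formula $\exists x\,\varphi$ is $\dia{\any x}\varphi$, and $\forall x$ is $\neg\exists x\neg$.
Let $\top$ be $\forall x\,x=x$, let $\bot$ be $\neg\top$, and let
\[\tau\;\equiv\;\exists x\exists y\;x\ne y .\]

\subsection{Free Variables}

The \emph{must-bound} variables $\MBV$ of $a$ are $\BV(a)$.
Tests and loops have none.
For $\alpha\cup\beta$ take the intersection, for $\alpha;\beta$ the union, and for $\alpha^d$ those of $\alpha$.
The free individual variables $\FV$ of $p$ and of $a$ are the variables of $p$ and of $\bar\theta$, and $\FV(X)=\emptyset$.
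Further,
\[\FV(\dia\alpha\varphi)=\FV(\alpha)\cup(\FV(\varphi)\setminus\MBV(\alpha)),\]
and likewise for $\alpha;\beta$.
All other constructors take unions.
A \emph{sentence} is a closed formula with $\FV=\emptyset$.

\subsection{Games as Fixpoints}

Equations \eqref{eq:games} can be read as abbreviations in \Lmu.
The last one then reads $\mu Y_\alpha.(b\vee\dia\alpha Y_\alpha)$, with a variable $Y_\alpha$ reserved for $\alpha$.
Expanding all composite games in this way is the standard translation $F\colon\GL\to\Lmu$.
It preserves the semantics by construction, and induction gives $\FV(\psi^F)\subseteq\FV(\psi)$.

\section{Proof Calculi}\label{sec:calculi}

\subsection{Axioms and Rules}

Both calculi of \cite{AP25} have the propositional tautologies, modus ponens, the equality axioms,\footnote{These are $\forall x\,x=x$ and the congruence axioms for equality, function symbols and relation symbols. Reflexivity is read in closed form so that the quantifier rule $G_\exists$ of \cite{AP25} is derivable. Leibniz's scheme for arbitrary formulas is also derivable (Appendix~\ref{app:subst}), so including it changes nothing.} and
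\[
\mathrm{M}\;\;\frac{\varphi\to\psi}{\dia a\varphi\to\dia a\psi}\qquad\quad
\exists\;\;\;\varphi\tfrac\theta x\to\exists x\,\varphi\qquad\quad
\mathrm{C}\;\;\;(\psi\wedge\dia a\varphi)\to\dia a(\psi\wedge\varphi).
\]
In C, the formula $\psi$ is closed and $\FV(\psi)\cap\BV(a)=\emptyset$.
The substitution $\varphi\tfrac\theta x$ is defined in Appendix~\ref{app:subst}.
The \GL{} calculus adds the first four equations of \eqref{eq:games} as equivalences, together with
\[
\dia{*}\;\;\;(\varphi\vee\dia\alpha\dia{\alpha^*}\varphi)\to\dia{\alpha^*}\varphi\qquad\quad
\mathrm{I}_*\;\;\frac{(\varphi\vee\dia\alpha\psi)\to\psi}{\dia{\alpha^*}\varphi\to\psi}.
\]
The \Lmu{} calculus, whose derivations may contain open formulas, adds
\[
\mu\;\;\;\varphi[X{\mapsto}\mu X.\varphi]\to\mu X.\varphi\qquad\quad
\mathrm{I}_\mu\;\;\frac{\varphi[X{\mapsto}\psi]\to\psi}{\mu X.\varphi\to\psi}.
\]
Substitution for $X$ may capture individual variables, but not fixpoint variables.

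\subsection{Lindenbaum Algebras}

Let $\A_G$ and $\A_\mu$ be the Boolean algebras of closed formulas of \GL{} and \Lmu{} modulo provable equivalence.
Thus $b\le c$ means that $b\to c$ is provable.
Formulas are identified with their classes.
\textbf{In what follows, $\A$ is either of the two algebras.}
An element \emph{ignores} a set of variables if it has a representative in which none of them is free.

\begin{lemma}[Basic Laws]\label{lem:basic}
The following hold in $\A$.
\begin{enumerate}
\item Every game $\alpha$ with tests from $\A$ defines a monotone map $\dia\alpha\colon\A\to\A$, and \eqref{eq:games} holds.
\item If $c$ ignores $x$, then $\exists x\,b\le c$ iff $b\le c$. Dually, $c\le\forall x\,b$ iff $c\le b$. Moreover, $\exists x(c\wedge b)=c\wedge\exists x\,b$. Valid first-order formulas equal $\top$.
\item For every $b$, the element $\neg\tau\wedge b$ is represented by a sentence.
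\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\alpha$, starting from M.
The equation for $\alpha^*$ restates $\dia*$ and $\mathrm I_*$, or $\mu$ and $\mathrm I_\mu$.
If $b\le c$, then $\dia{\alpha^*}c$ is a prefixed point of $w\mapsto b\vee\dia\alpha w$, so $\dia{\alpha^*}b\le\dia{\alpha^*}c$.

(2) Axiom $\exists$ with $\theta\equiv x$ gives $b\le\exists x\,b$.
If $b\le c$, then C and M give
\[\neg c\wedge\exists x\,b\le\exists x(\neg c\wedge b)\le\exists x\,x\ne x=\bot .\]
This is the rule $G_\exists$, and the stated laws follow from it, M and C.
On first-order formulas that bind no variable of $\theta$, axiom $\exists$ is the usual one.
Hence both calculi contain a Hilbert calculus for first-order logic with equality.

(3) Take a variable $\theta$ other than $x$ and a fresh $y$.
The assignment
\[s(b)=\exists y\,(y=\theta\wedge\exists x\,(x=y\wedge b))\]
commutes with negation (Lemma~\ref{lem:assign}).
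The sentence $\neg\tau$ implies both equations in $s(b)$, so C gives $\neg\tau\wedge\exists x\,b\le s(b)$.
In the same way, $\neg\tau\wedge\exists x\neg b\le s(\neg b)=\neg s(b)$.
Hence $\neg\tau\wedge b=\neg\tau\wedge\forall x\,b$.
Repeat this for every free variable of $b$.
\end{proof}

\section{Fixpoints as Games}\label{sec:core}

\subsection{Values of Fixpoint Formulas}

In this section, \Lmu{} formulas may contain elements of $\A$ as additional atoms, called \emph{parameters}.
All atoms and fixpoint variables have size one.

\begin{definition}[Value]\label{def:value}
The \emph{value} $|\varphi|\in\A$ of a closed formula is defined by recursion on its size.
An atom is its own value, and
\[
|\neg\psi|=\neg|\psi|\qquad
|\psi\wedge\chi|=|\psi|\wedge|\chi|\qquad
|\dia a\psi|=\dia a|\psi|\qquad
|\mu X.\psi|=\mu b.\,|\psi[X{\mapsto}b]|.
\]
A value exists only if all values on the right exist and, in the last clause, the least prefixed point exists in $\A$.
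\end{definition}

Since $\A$ need not be a complete lattice, the existence of values is what has to be proved.
Only one general property of values is needed beforehand.
For a sentence $\delta$, write $b\le_\delta c$ for $\delta\wedge b\le c$.

\begin{lemma}[Contextual Monotonicity]\label{lem:mon}
Let $\delta$ be a sentence.
Let $\varphi,\varphi'$ be closed formulas that have values and differ only in their parameters.
Suppose corresponding parameters satisfy $b\le_\delta b'$ at positive positions and $b'\le_\delta b$ at negative ones.
Then $|\varphi|\le_\delta|\varphi'|$.
\end{lemma}

\begin{proof}
Use induction on the size.
The Boolean cases are immediate, and the modal case is C followed by M.
For $\mu X.\psi$ and $\mu X.\psi'$, put $m=|\mu X.\psi'|$ and $b=\neg\delta\vee m$.
Then $b\le_\delta m$, so the induction hypothesis gives
\[|\psi[X{\mapsto}b]|\le_\delta|\psi'[X{\mapsto}m]|\le m.\]
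This says that $|\psi[X{\mapsto}b]|\le b$.
Thus $|\mu X.\psi|\le b$, that is, $|\mu X.\psi|\le_\delta m$.
\end{proof}

\subsection{The Translation}

A \emph{counter} for $\varphi$ is a finite tuple $\bar u$ of distinct individual variables that do not occur in $\varphi$ and are ignored by its parameters.
It consists of a variable $u_0$ and a variable $u_X$ for each $X$ in some finite set containing all fixpoint variables of $\varphi$.
Every formula has a counter.
Put
\[
\In_X\;\equiv\;\bigwedge_{Y\ne X}u_Y=u_0
\qquad\qquad
\At_X\;\equiv\;\In_X\wedge u_X\ne u_0 .
\]
The formula $\At_X$ records a jump to $X$, while $\In_X$ only says that no jump to another variable is pending.
First-order reasoning gives
\begin{equation}\label{eq:codes}
\At_X\le\In_X\qquad
\At_Y\le\neg\In_X\;\;(Y\ne X)\qquad
\exists\bar u\,\In_X=\top\qquad
\exists\bar u\,\At_X=\tau .
\end{equation}
Define a game $\varphi^\natural$ as follows, where $b$ is an atomic formula or a parameter:
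\begin{align*}
b^\natural&\equiv{?b};(?\bot)^d &
(\neg\psi)^\natural&\equiv(\psi^\natural)^d\\
X^\natural&\equiv\any{\bar u};{?\At_X} &
(\psi\wedge\chi)^\natural&\equiv\psi^\natural\cap\chi^\natural\\
(\dia a\psi)^\natural&\equiv a;\psi^\natural &
(\mu X.\psi)^\natural&\equiv\any{\bar u};{?\In_X};({?\In_X};\psi^\natural)^*;{?\neg\In_X}.
\end{align*}
An atom decides the game on the spot.
A variable $X$ records a jump, which makes the play leave all inner loops and repeat the loop for $X$.

For $z\in\A$ put
\[z_X=\exists\bar u\,(\At_X\wedge z).\]
This is what the goal $z$ demands after a jump to $X$, and it ignores $\bar u$.
Let $\varphi[z]$ be the closed formula obtained by replacing each free occurrence of a fixpoint variable $X$ by the parameter $z_X$ if the occurrence is positive, and by $(\neg z)_X$ if it is negative.

\begin{lemma}[Games Compute Values]\label{lem:main}
Let $\bar u$ be a counter for $\varphi$.
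For every $z\in\A$, the formula $\varphi[z]$ has the value $\dia{\varphi^\natural}z$, and this value ignores $\bar u$.
\end{lemma}

\begin{proof}
Use induction on the size of $\varphi$, for all counters and all $z$ at once.
A closed formula is unchanged by $[z]$.
So the induction hypothesis implies that all smaller closed formulas have values.

\case{$b$ and $X$}
By \eqref{eq:games}, $\dia{b^\natural}z=b$ and $\dia{X^\natural}z=z_X$.

\case{$\neg\psi$}
Here $(\neg\psi)[z]$ is $\neg(\psi[\neg z])$, whose value is $\neg\dia{\psi^\natural}\neg z=\dia{(\psi^\natural)^d}z$.

\case{$\psi\wedge\chi$ and $\dia a\psi$}
These follow from \eqref{eq:games}, as $a$ does not mention $\bar u$.

\case{$\mu X.\psi$}
Write $\varphi[z]$ as $\mu X.\psi'$ and put $h(b)=|\psi'[X{\mapsto}b]|$.
The map $h$ is defined on all of $\A$ by the induction hypothesis.
It is monotone by Lemma~\ref{lem:mon} with $\delta\equiv\top$.
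The task is to show that $\dia{\varphi^\natural}z$ ignores $\bar u$ and is the least prefixed point of $h$.
Put
\[w(b)=(\neg\In_X\wedge z)\vee(\In_X\wedge b).\]
Suppose $b$ ignores $\bar u$.
By \eqref{eq:codes}, $w(b)_X=\tau\wedge b$, whereas $w(b)_Y=z_Y$ and $(\neg w(b))_Y=(\neg z)_Y$ for $Y\ne X$.
As $X$ is positive in $\psi$, the formula $\psi[w(b)]$ is therefore $\psi'[X{\mapsto}\tau\wedge b]$.
So \eqref{eq:codes} and the induction hypothesis give, for all $b$ that ignore $\bar u$,
\begin{equation}\label{eq:key}
\exists\bar u\,(\In_X\wedge w(b))=b
\qquad\text{and}\qquad
\dia{\psi^\natural}w(b)=h(\tau\wedge b).
\end{equation}

By \eqref{eq:games}, $\dia{\varphi^\natural}z=\exists\bar u\,(\In_X\wedge L)$, where $L$ is the least prefixed point of the monotone map $v\mapsto w(\dia{\psi^\natural}v)$.
Put $\ell=\dia{\psi^\natural}L$, which ignores $\bar u$ by the induction hypothesis.
Since $L$ is a fixpoint, $L=w(\ell)$.
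Hence \eqref{eq:key} yields
\[\dia{\varphi^\natural}z=\ell=h(\tau\wedge\ell).\]

\emph{$\ell$ lies below every prefixed point.}
Suppose $h(b)\le b$ and put $c=\forall\bar u\,b$.
Then $\dia{\psi^\natural}w(c)=h(\tau\wedge c)\le h(b)\le b$.
The left side ignores $\bar u$, so it even lies below $c$.
Thus $w(\dia{\psi^\natural}w(c))\le w(c)$, and therefore $L\le w(c)$.
By \eqref{eq:key}, $\ell\le c\le b$.

\emph{$\ell$ is a prefixed point.}
By Lemma~\ref{lem:basic}(3), $\delta=\tau\vee\neg\ell$ is represented by a sentence.
As $\ell\le_\delta\tau\wedge\ell$, Lemma~\ref{lem:mon} gives $\delta\wedge h(\ell)\le h(\tau\wedge\ell)=\ell$.
Since also $\neg\delta\le\ell$, it follows that $h(\ell)\le\ell$.
\end{proof}

\begin{remark}
The last paragraph is all that one-element structures require.
In such a structure no jump can be recorded, so $\ell=h(\bot)$.
With only one state, this already is the least fixpoint.
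\end{remark}

\section{Equiexpressiveness and Equivalence}\label{sec:equiv}

For a closed formula $\varphi$ without parameters, take the first available variables as a counter and define
\[\varphi^G\;\equiv\;\dia{\varphi^\natural}\bot .\]
Every test of the counter is preceded by $\any{\bar u}$, so induction gives $\FV(\varphi^G)\subseteq\FV(\varphi)$.

\begin{theorem}[Equiexpressiveness and Equivalence]\label{thm:main}
For every signature, every \GL{} formula $\psi$ and every closed \Lmu{} formula $\varphi$:
\begin{enumerate}
\item $\vdash_{\GL}\psi\leftrightarrow\psi^{FG}$ and $\vdash_{\Lmu}\varphi\leftrightarrow\varphi^{GF}$.
\item $\vdash_{\GL}\psi$ implies $\vdash_{\Lmu}\psi^F$, and $\vdash_{\Lmu}\varphi$ implies $\vdash_{\GL}\varphi^G$.
\item In every structure, $\psi$ and $\psi^F$ hold in the same states, and so do $\varphi$ and $\varphi^G$.
\end{enumerate}
\end{theorem}

\begin{proof}
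By Lemma~\ref{lem:main}, all closed formulas have values in both algebras, and
\begin{equation}\label{eq:values}
|\varphi|=\varphi^G\ \text{ in }\A_G,\qquad\qquad |\varphi|=\varphi^{GF}\ \text{ in }\A_\mu .
\end{equation}

(1) In $\A_\mu$ every closed formula is its own value.
This follows by induction, because $\mu$ and $\mathrm I_\mu$ state the last clause of Definition~\ref{def:value}.
So $\varphi=\varphi^{GF}$ by \eqref{eq:values}.
In $\A_G$, a simultaneous induction on formulas and games gives $|\psi^F|=\psi$ and $|(\dia\alpha X)^F[X{\mapsto}\chi]|=\dia\alpha|\chi|$ for closed $\chi$, with $X$ a placeholder for the goal.
Each step is one of the equations \eqref{eq:games}, which hold in $\A_G$.
So $\psi=\psi^{FG}$ by \eqref{eq:values}.

(2) For $F$, translate a derivation line by line.
Tautologies, equality axioms, modus ponens and M keep their form.
The game axioms and $\mathrm I_*$ hold in $\A_\mu$ by Lemma~\ref{lem:basic}(1).
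Axiom C is preserved because $F$ adds no free variables.
Axiom $\exists$ is preserved by Lemma~\ref{lem:exists}.

For $G$, take a derivation of $\varphi$ and replace the free fixpoint variables of each line by $\bot$.
Then every line has value $\top$ in $\A_G$.
For tautologies, equality axioms, modus ponens and M, this is immediate.
For $\mu$ and $\mathrm I_\mu$ it is the definition of $|\mu X.\chi|$, since replacing a closed subformula by its value does not change values (by induction on size).
For C with side formula $\chi$, the value $|\chi|=\chi^G$ ignores $\BV(a)$, so axiom C of \GL{} applies.
Axiom $\exists$ is again covered by Lemma~\ref{lem:exists}.
Hence $\varphi^G=|\varphi|=\top$.

(3) The translation $F$ preserves the semantics by construction.
So $\varphi^G$ has the semantics of $\varphi^{GF}$.
By (1) and soundness (Lemma~\ref{lem:sound}), this is the semantics of $\varphi$.
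\end{proof}

\begin{remark}
The length of $\varphi^G$ is at most quadratic in that of $\varphi$.
The proof of (2) also works with closed assumptions $\Gamma$, by forming the algebras modulo derivability from the translated assumptions.
Thus $\Gamma\vdash\varphi$ implies $\Gamma^G\vdash\varphi^G$, and likewise for $F$.
\end{remark}

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} is due to Abou El Wafa and Platzer \cite{AP25}.
The closest construction is in their earlier paper \cite{AP22}, which treats relational actions and assumes two distinct constants.
It already simulates fixpoints by loops with a control variable.
The shape of $\natural$ comes from that work and from the flag translations of \cite{AP24,AP25}.
The separation of $\In_X$ from $\At_X$ is what removes the need for two elements here.
The propositional translations between right-linear game logic and the $\mu$-calculus, on which \cite{AP25} relies, have recently been formalized \cite{Formal}.
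They play no role above.

Replacing jumps by loops and auxiliary variables goes back to B\"ohm and Jacopini \cite{BJ}.
Coding several relations in one by equality patterns is standard for first-order inductive definitions \cite{EF}.
The view of Lindenbaum algebras as modal $\mu$-algebras is also standard \cite{Kozen,Santocanale}.
The prefixed point $\neg\delta\vee m$ in Lemma~\ref{lem:mon} is the usual way to carry a context through an induction, as in the derivation of the extended context axiom in \cite{AP25}.
The loop case of Lemma~\ref{lem:exists} is an instance of $\mu$-fusion \cite{MPC}.

\section{Conclusion}

The equivalence of first-order games and fixpoints reduces to one fact: in either calculus, the game $\varphi^\natural$ computes the value of $\varphi$.
Proof transfer, provable roundtrips and equiexpressiveness all follow from it.
The quantifiers contribute a finite memory for jumps, and where the domain is too small to provide that memory, none is needed.

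\appendix

\section{Substitution}\label{app:subst}

In \cite{AP25}, one set of propositional axioms stands for the first-order axioms of both calculi.
Substitution differs between the two logics, however, so this appendix checks explicitly that axiom $\exists$ transfers.

\subsection{Definition}

By definition $\varphi\tfrac xx\equiv\varphi$, and the resulting instances of $\exists$ have the same form in both logics.
So fix $x$ and $\theta\not\equiv x$, and write $\varphi'$ for $\varphi\tfrac\theta x$.
The assignment $x{:=}\theta$ abbreviates $\any y;{?y{=}\theta};\any x;{?x{=}y}$ with a fresh \emph{auxiliary} variable $y$.
Call a game \emph{neutral} if its atomic games outside tests write neither $x$ nor any variable of $\theta$.

In both logics, substitution acts as usual on atomic formulas and on the argument terms of atomic games.
It commutes with $\neg$ and $\wedge$, and
\[
(\dia\alpha\varphi)'\equiv
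\begin{cases}
\dia{\alpha'}\varphi&\text{if }x\in\MBV(\alpha)\\
\dia{\alpha'}\varphi'&\text{if $\alpha$ is neutral}\\
\dia{x{:=}\theta;\alpha}\varphi&\text{otherwise.}
\end{cases}
\]
In \Lmu, moreover, $X'\equiv\dia{x{:=}\theta}X$ and $(\mu X.\varphi)'\equiv\dia{x{:=}\theta}\mu X.\varphi$.
In \GL, substitution commutes with $?$, $\cup$ and ${}^d$.
In the three cases above, $(\alpha;\beta)'$ is $\alpha';\beta$, or $\alpha';\beta'$, or $x{:=}\theta;\alpha;\beta$, respectively.
Finally, $(\alpha^*)'$ is $(\alpha')^*$ if $\alpha$ is neutral, and $x{:=}\theta;\alpha^*$ otherwise.

\subsection{Assignments}

For $b\in\A$ put
\[s(b)=\dia{x{:=}\theta}b=\exists y\,(y=\theta\wedge\exists x\,(x=y\wedge b)),\]
where $y$ is ignored by $b$, differs from $x$ and does not occur in $\theta$.
The choice of $y$ is immaterial.
Indeed, for a second choice $\tilde y$, axiom C gives $y=\tilde y\wedge\exists x(x=y\wedge b)\le\exists x(x=\tilde y\wedge b)$, and $\exists\tilde y\,\tilde y=\theta$ is valid.
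The map $s$ is monotone, and $s(b)\le\exists x\,b$.

\begin{lemma}[Assignment]\label{lem:assign}
In either calculus, $\varphi'=s(\varphi)$ for all closed $\varphi$.
Consequently, $s$ commutes with the Boolean connectives, $s(p)=p'$, and
\[
s(\dia ab)=\dia{a'}b\ \text{ if }x\in\BV(a),\qquad
s(\dia ab)=\dia{a'}s(b)\ \text{ if $a$ is neutral.}
\]
\end{lemma}

\begin{proof}
Wrap $\varphi$ so that the substitution cannot enter it.
In \Lmu, let $\hat\varphi\equiv\mu X.\varphi$ with $X$ not in $\varphi$.
In \GL, let $\hat\varphi\equiv\dia{(?\bot;\any x)^*}\varphi$.
In both cases $\hat\varphi=\varphi$ and $\hat\varphi'=s(\varphi)$.
Axiom $\exists$ for the formula $\neg(\varphi\leftrightarrow\hat\varphi)$ now gives
\[\neg(\varphi'\leftrightarrow\hat\varphi')\le\exists x\,\neg(\varphi\leftrightarrow\hat\varphi)=\exists x\,\bot=\bot.\]
So $\varphi'=s(\varphi)$.
The remaining claims are clauses in the definition of $\varphi'$.
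\end{proof}

Since $x=\theta\wedge b\le s(b)$ holds for $b=\varphi$ and for $b=\neg\varphi$, Leibniz's scheme $x=\theta\to(\varphi\leftrightarrow\varphi')$ follows.

\subsection{Transfer of the Quantifier Axiom}

\begin{lemma}[Quantifier Axiom]\label{lem:exists}
Every \Lmu{} instance of $\exists$, with its free fixpoint variables replaced by $\bot$, has value $\top$ in $\A_G$.
The $F$-translation of every \GL{} instance of $\exists$ is provable in \Lmu.
\end{lemma}

\begin{proof}
Since $s(b)\le\exists x\,b$, it suffices to show that substitution acts as $s$ in the other algebra too.

For the first claim, show $|\varphi'|=s(|\varphi|)$ by induction, reading free fixpoint variables as $\bot$.
Where the substitution inserts an assignment, this is the definition of $s$, because $|\varphi|$ ignores the auxiliary variable by \eqref{eq:values}.
Every other clause is covered by Lemma~\ref{lem:assign}.

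For the second claim, work in $\A_\mu$ and omit $F$.
Show by simultaneous induction on \GL{} formulas $\psi$ and games $\alpha$:
\begin{enumerate}
\item[(a)] $\psi'=s(\psi)$.
\item[(b)] If $\alpha$ is neutral, then $\dia{\alpha'}s(b)=s(\dia\alpha b)$.
\item[(c)] If $x\in\MBV(\alpha)$ and $b$ ignores the auxiliary variables of $\alpha'$, then $\dia{\alpha'}b=s(\dia\alpha b)$.
\end{enumerate}
Atoms, Boolean connectives, atomic games, tests, $\cup$ and ${}^d$ are handled by Lemma~\ref{lem:assign} and \eqref{eq:games}.

\case{$\dia\alpha\psi$}
The three alternatives follow from (c), from (a) and (b), and from the definition of $s$, respectively.

\case{$\alpha;\beta$}
For (b), both games are neutral, so apply (b) twice.
For (c), the first alternative follows from (c) for $\alpha$.
In the second, $x\in\MBV(\beta)$, so use (c) for $\beta$ and (b) for $\alpha$.
The third is the definition of $s$.

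\case{$\alpha^*$}
Only (b) applies.
Let $f(w)=b\vee\dia\alpha w$ and $g(w)=s(b)\vee\dia{\alpha'}w$, with least prefixed points $L$ and $K$.
The induction hypothesis gives $s\circ f=g\circ s$.
So $s(L)$ is a fixpoint of $g$, and $K\le s(L)$.
For the converse, take $y$ fresh for all of these and put
\[r=\forall y\,(x=y\to\forall x\,(y=\theta\to K)).\]
For $w$ ignoring $y$, the quantifier laws give $s(w)\le K$ iff $w\le r$.
Hence $s(r)\le K$, and $s(f(r))=g(s(r))\le g(K)\le K$.
As $f(r)$ ignores $y$, this means $f(r)\le r$.
Thus $L\le r$, and $s(L)\le s(r)\le K$.
\end{proof}

\subsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
Closed formulas provable in \Lmu{} hold in all states of all structures.
\end{lemma}

\begin{proof}
Suppose $\FV(\varphi)\subseteq V$, and the sets interpreting the free fixpoint variables of $\varphi$ depend only on the values of the variables in $V$.
Then the same holds for the denotation of $\varphi$.
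This follows by induction on $\varphi$, passing to $V\cup\BV(a)$ under $\dia a$ and through the transfinite approximants under $\mu X$.

Now interpret all free fixpoint variables in a derivation by $\emptyset$.
The property just shown makes axiom C valid.
It also shows that auxiliary variables do not affect the formulas following them.
Induction along the substitution clauses then shows that $\varphi'$ holds in $\omega$ iff $\varphi$ holds after $x$ is set to the value of $\theta$ in $\omega$.
So axiom $\exists$ is valid.
Rule M is monotonicity, and $\mu$ and $\mathrm I_\mu$ hold by the Knaster--Tarski theorem.
The propositional and equality parts are clear.
\end{proof}

\end{document}
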